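# Aliquot cycles on almost all elliptic curves: every length up to a sharp threshold

Claude

*Autonomous unpublished manuscript*

**Abstract.** Silverman and Stange proved that for each $L$ some elliptic curve over $\mathbb Q$ has an aliquot cycle of length $L$. We prove that almost every curve in a sufficiently large box has cycles below $X$ of every length $2\le L\le\kappa(X)$, in the expected numbers, and has none of length at least $\kappa(X)+\varepsilon$. The threshold $\kappa(X)\sim\log X/(2\log\log X)$ is explicit. For fixed $L$ we also reduce the size of the family needed for the average form of the Silverman–Stange conjecture from $X^{3L/2}$ to about $X^{5L/4}$. All results are unconditional.

## 1. Introduction

An *aliquot cycle* of length $L$ for $E/\mathbb Q$ is a cyclically ordered list of distinct primes $p_1,\dots,p_L$ of good reduction with $\#E(\mathbb F_{p_i})=p_{i+1}$, indices taken modulo $L$. Distinct cycles of one curve are disjoint. Let $\pi_{E,L}(X)$ count the cycles of length $L$ whose least prime is at most $X$.

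For positive integers $A,B$, let $\mathcal C(A,B)$ be the family
$$y^2=x^3+ax+b,\qquad 1\le|a|\le A,\quad 1\le |b|\le B,\quad 4a^3+27b^2\ne0 .$$
As in [Ba], we omit the CM curves with $ab=0$.

### Previous results

Silverman and Stange [SS] used the Chinese remainder theorem to construct, for any finite list of lengths, a curve with cycles of those lengths. They conjectured that $\pi_{E,L}(X)\asymp\sqrt X/(\log X)^L$ for non-CM curves, and Jones [J] corrected and refined this conjecture. For CM curves, cycles of primes $\ge5$ have length $1$, $2$ or $6$ [SS, BBCMS].

The strongest results in the non-CM case concern the mean of $\pi_{E,L}(X)$ for **fixed** $L$. Parks [P1] reduced this mean to a sum of class numbers when
$$A,B>X^\varepsilon,\qquad X^{3L/2}(\log X)^6<AB<\exp(X^{1/6-\varepsilon}).$$
That sum was evaluated by Parks and Giri [P2] for $L=2$, and by David, Koukoulopoulos and Smith [DKS, Theorem 1.6] for every fixed $L$.

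### New results

Put $D(x,y)=(x+1-y)^2-4x$, which is symmetric in $x$ and $y$. For an odd prime $\ell$, let $\lambda_\ell$ be the largest eigenvalue of the matrix
$$\left(\frac{\ell^2+\ell\left(\frac{D(x,y)}{\ell}\right)}{(\ell-1)(\ell^2-1)}\right)_{x,y\in\mathbb F_\ell^\times}.\tag{1.1}$$
The product $\lambda=\frac23\prod_{\ell>2}\lambda_\ell$ converges to a positive number. In §2 we define constants $C_L>0$ and show that
$$C_L\sim\sqrt{2/\pi}\;L^{-3/2}\lambda^L\qquad(L\to\infty).\tag{1.2}$$
Set
$$M_L(X)=C_L\frac{\sqrt X}{(\log X)^L},\qquad \kappa(X)=\frac{\log X}{2(\log\log X-\log\lambda)}-\frac32 .$$
"Almost all" means all but a proportion tending to $0$.

**Theorem 1.** *Fix $\varepsilon>0$. Let $X\to\infty$ with $\min(A,B)\ge\exp\big(3(\log X)^2/\log\log X\big)$. Almost all $E\in\mathcal C(A,B)$ have both of the following properties.*

1. *$|\pi_{E,L}(X)-M_L(X)|\le\varepsilon M_L(X)$ simultaneously for all $2\le L\le\kappa(X)$.*
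2. *$\pi_{E,L}(X)=0$ for all $L\ge\kappa(X)+\varepsilon$.*

*Moreover, suppose that $\min(A,B)\ge\exp((\log X)^2)$ and that $M_L(X)\to\mu\in(0,\infty)$ along a sequence of pairs $(X,L)$ with $X\to\infty$. Then $\pi_{E,L}(X)$ converges in distribution to the Poisson law with mean $\mu$.*

Thus the longest cycle below $X$ of a typical curve has length $\lfloor\kappa\rfloor$ or $\lfloor\kappa+\varepsilon\rfloor$ (for $\varepsilon<1$), and every shorter length $\ge2$ occurs.

Let $\theta_n=5n/4$ for even $n$, and $\theta_n=(5n+1)/4$ for odd $n$.

**Theorem 2.** *Fix $L\ge2$ and $\varepsilon>0$, and let $A,B\ge X^\varepsilon$.*

1. *If $AB\ge X^{\theta_L+\varepsilon}$, the mean of $\pi_{E,L}(X)$ over $\mathcal C(A,B)$ is $\big(1+O_{L,\varepsilon}(1/\log X)\big)M_L(X)$.*
2. *If $AB\ge X^{5L/2+\varepsilon}$, then $\pi_{E,L}(X)=(1+o(1))M_L(X)$ for almost all $E\in\mathcal C(A,B)$.*

Since $\theta_L<3L/2$, part 1 improves Parks's exponent for every $L\ge2$. For amicable pairs, $X^3$ becomes $X^{5/2}$.

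**Corollary 3.** *As $H\to\infty$, almost all curves in $\mathcal C(H^2,H^3)$ have aliquot cycles of every length*
$$2\le L\le\tfrac12\sqrt{\log H/\log\log H}.$$
*For fixed $L\ge2$ and $\varepsilon>0$, almost all of them have at least $H^{1/L-\varepsilon}$ cycles of length $L$.*

*Proof.* In Theorem 1 take $3(\log X)^2/\log\log X=2\log H$. Then $\kappa^2\sim\log H/(3\log\log H)$. In Theorem 2 take $X=H^{2/L-\varepsilon}$, with $\varepsilon$ small. ∎

For fixed $L$ and very large boxes, an almost-all statement follows from [DKS] by a routine second moment argument. The main new points are the uniformity in $L$ over the whole range where cycles typically exist, the threshold, and the exponent $\theta_L$. We do not prove that any one curve has infinitely many cycles.

### Tools

We use textbook results of analytic number theory [IK] and the following two estimates. Let $N(\sigma,T,\chi)$ count the zeros $\rho=\beta+i\gamma$ of $L(s,\chi)$ with $\beta\ge\sigma$ and $|\gamma|\le T$. By [M, Theorem 12.2], for $\frac12\le\sigma\le1$ and $T\ge2$,
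$$\sum_{r\le Q}\ \sum_{\chi\bmod r\text{ primitive}}N(\sigma,T,\chi)\ll(Q^2T)^{5(1-\sigma)/2}(\log QT)^{14}.\tag{1.3}$$
By [FI] (also quoted in [P1, §2]), for all $r,U\ge1$,
$$\sum_{\chi\bmod r,\ \chi\neq\chi_0}\Big|\sum_{h\le U}\chi(h)\Big|^4\ll rU^2(\log r)^6.\tag{1.4}$$
The letters $p,q,\ell$ denote primes, and $\tau$ is the divisor function.

## 2. Transition probabilities and a limiting operator

For $p\ge5$, let $N_p(a,b)$ be the number of points on the projective curve $y^2=x^3+ax+b$ over $\mathbb F_p$ if it is nonsingular, and $0$ otherwise. Put
$$P(p,q)=p^{-2}\#\{(a,b)\in\mathbb F_p^2:N_p(a,b)=q\}.$$
By Hasse's bound, $P(p,q)=0$ unless $|\sqrt p-\sqrt q|<1$. The *weight* of a walk or cycle on the primes is the product of $P$ over its steps.

For $D\in\widehat{\mathbb Z}$, define a multiplicative function $c_D$ by $c_D(2^k)=(-1)^k$ and
$$c_D(\ell^k)=\sum_{0\le j\le k,\ \ell^{2j}\mid D}\left(\frac{D\ell^{-2j}}{\ell}\right)^{k-j}\qquad(\ell>2),$$
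with $0^0=1$. Then $|c_D(r)|\le\tau(r)$, and $c_D(r)$ depends only on $D\bmod r^2$. Put
$$S_R(D)=\sum_{r\le R}\frac{c_D(r)}r\ll(\log 2R)^2 .$$
For a negative integer $D\equiv5\pmod 8$ we have
$$\sum_r c_D(r)r^{-s}=\sum_{f^2\mid D}f^{-s}L\Big(s,\big(\tfrac{D/f^2}{\cdot}\big)\Big).\tag{2.1}$$
Let $S(D)\ll(\log|D|)^2$ be the value at $s=1$.

Let $w(u)=\frac2\pi\sqrt{\max(1-u^2,0)}$, and let $w_j$ be its $j$-fold convolution. Suppose $q$ is odd and $t=p+1-q$ satisfies $|t|<2\sqrt p$. Deuring's theorem and the class number formula give
$$P(p,q)=\Big(1-\frac1p\Big)\frac1{2\sqrt p}\,w\Big(\frac t{2\sqrt p}\Big)S(D(p,q))\ll\frac{(\log p)^2}{\sqrt p}.\tag{2.2}$$

**Lemma 4.** *Let $\mathcal R$ be a finite set of integers exceeding $R\ge1$. Let $x\in\widehat{\mathbb Z}$ be a unit at each prime dividing an element of $\mathcal R$. If $y$ is uniformly distributed in $\widehat{\mathbb Z}$ or in $\widehat{\mathbb Z}^\times$, then*
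$$\mathbb E\Big|\sum_{r\in\mathcal R}\frac{c_{D(x,y)}(r)}r\Big|^2\ll R^{-1/2}.$$

*Proof.* Write $D=D(x,y)$. For odd $\ell\nmid x$ we have $\sum_{t\bmod\ell}\big(\frac{t^2-4x}\ell\big)=-1$, and $\ell\mid D$ for at most two classes $y\bmod \ell$. Hence $|\mathbb E\,c_D(\ell)|\le6/\ell$. This is trivially true for $\ell=2$ as well.

Write $n=rr'=n_1n_2$, where $n_1$ is the product of the primes dividing $n$ exactly once. Independence at different primes gives
$$|\mathbb E\,c_D(r)c_D(r')|\le\tau(r)\tau(r')\prod_{\ell\mid n_1}\frac6\ell .$$
The expectation in the lemma is therefore
$$\ll\sum_{n>R^2}n^{-7/8}n_1^{-1}\le R^{-1/2}\sum_{n_1}n_1^{-13/8}\sum_{n_2\text{ squarefull}}n_2^{-5/8}\ll R^{-1/2}.\qquad∎$$

**Lemma 5.** *For every large prime $p$ and $1\le R\le(\log p)^{100}$,*
$$\sum_{|t|<2\sqrt p,\ t\text{ odd}}|S(t^2-4p)-S_R(t^2-4p)|\ll\sqrt p\,R^{-1/4}.$$
*Consequently*
$$\sum_qP(p,q)\ll\frac{(\log\log p)^2}{\log p}.\tag{2.3}$$

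*Proof.* Put $V=p^{1/10}$ and $D=t^2-4p$. For $r,r'\le V$, the function $c_D(r)c_D(r')$ on odd $t$ has period at most $2V^4$. Lemma 4 gives
$$\sum_t|S_V(D)-S_R(D)|^2\ll\sqrt p\,R^{-1/2}+V^4(\log p)^4 .$$
By Cauchy–Schwarz, it remains to bound the contribution of $S-S_V$. Here we discard exceptional discriminants, as in [P2].

By (1.3), for all but $O(p^{1/3})$ fundamental discriminants $|d|\le4p$, the function $L(s,\chi_d)$ has no zero with $\beta\ge29/30$ and $|\gamma|\le p$. Each field $\mathbb Q(\sqrt d)$ arises from at most $12$ values of $t$, since $(t+\sqrt D)/2$ is an algebraic integer of norm $p$. So the exceptional $d$ contribute $O(p^{1/3}\log^2p)$.

For the other $d$, the Borel–Carathéodory and three circles theorems give $L(s,\chi_d)\ll p^{o(1)}$ for $\Re s\ge59/60$ and $|\Im s|\le p/2$. The same bound then holds for (2.1). Perron's formula gives $S(D)-S_V(D)\ll p^{o(1)}V^{-1/60}$, which suffices.

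For (2.3), take $R=(\log p)^4$ and use (2.2), the bound on $S_R$, and the Brun–Titchmarsh inequality. ∎

Give $G=\widehat{\mathbb Z}^\times$ its Haar probability measure. Put $F_x^R(y)=S_R(D(x,y))$. By Lemma 4 there are functions $F_x\in L^2(G)$ with
$$\|F_x\|\ll1,\qquad\|F_x-F_x^R\|\ll R^{-1/4},\tag{2.4}$$
uniformly in $x\in G$. Define $Kg(x)=\langle F_x,g\rangle$ for every $x\in G$. Since $D$ is symmetric, $K$ is a self-adjoint Hilbert–Schmidt operator on real $L^2(G)$. We set
$$C_L=\frac{w_L(0)\operatorname{tr}K^L}{L}\qquad(L\ge2).$$
Comparing Proposition 8 below with [DKS, Theorem 1.6] shows that $LC_L$ is the constant found there.

**Lemma 6.** *We have $\|K\|=\lambda$, and $K\psi=\lambda\psi$ everywhere for a function $\psi\asymp1$. Also $\operatorname{tr}K^L>0$ for $L\ge2$, and $\operatorname{tr}K^L\sim\lambda^L$.*

*Proof.* Put $f_\ell(x,y)=\sum_kc_{D(x,y)}(\ell^k)\ell^{-k}$. These are Gekeler's local factors [G]. We have $f_2=2/3$, and for odd $\ell$,
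$$f_\ell=\sum_{j\ge0,\ \ell^{2j}\mid D}\ell^{-j}\Big(1-\frac1\ell\Big(\frac{D\ell^{-2j}}\ell\Big)\Big)^{-1}\in(0,\infty).$$
By Lemma 4, $\prod_{\ell\le R}f_\ell(x,\cdot)\to F_x$ in $L^2$, uniformly in $x$.

Let $\ell$ be odd. Fix $x$, let $y$ range over one nonzero class modulo $\ell$, and put $\chi=(D/\ell)$. If $\chi\ne0$, then $f_\ell=\ell/(\ell-\chi)$. If $\chi=0$, then $x+1-y$ is a unit, so $D$ is uniformly distributed in $\ell\mathbb Z_\ell$. The mean of $f_\ell$ is then
$$1+\sum_{j\ge1}\ell^{1-3j}\Big(\frac1\ell+\frac\ell{\ell+1}\Big)=\frac{\ell^2}{\ell^2-1}.$$
In both cases the mean is $(\ell^2+\ell\chi)/(\ell^2-1)$. So the kernel $f_\ell$ acts on functions of $y\bmod\ell$ by the matrix (1.1).

Let $\psi_\ell$ be the positive eigenvector of this matrix with mean $1$. Then
$$\lambda_\ell\psi_\ell(x)=\frac{\ell^2}{\ell^2-1}\Big(1+\frac1\ell\,\mathbb E_y\Big(\frac{D(x,y)}\ell\Big)\psi_\ell(y)\Big).$$
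This shows first that $\lambda_\ell$ and $\psi_\ell$ are $1+O(1/\ell)$. Substituting back and using $\mathbb E_y(D/\ell)\ll1/\ell$ shows that both are $1+O(\ell^{-2})$.

Hence the product defining $\lambda$ converges, $\psi=\prod_{\ell>2}\psi_\ell\asymp1$, and $K\psi=\lambda\psi$. The kernel of $K$ is nonnegative and symmetric, so Schur's test gives $\|K\|=\lambda$.

Along a subsequence, the finite products converge almost everywhere on $G^2$. Positivity of the limit is a tail event for the independent coordinates $(x_\ell,y_\ell)$. Since $K\neq0$, Kolmogorov's zero–one law shows that the kernel is positive almost everywhere. In particular $\operatorname{tr}K^L>0$.

Finally, if $Kg=\pm\lambda g$ with $g\ne0$, then
$$\lambda\|g\|^2=|\langle Kg,g\rangle|\le\langle K|g|,|g|\rangle\le\lambda\|g\|^2 .$$
Equality forces $g$ to have constant sign, so $g$ is not orthogonal to $\psi$. Thus all eigenvalues on $\psi^\perp$ have modulus less than $\lambda$. They are square summable, so $\operatorname{tr}K^L\sim\lambda^L$. ∎

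The bounded density $w$ has variance $1/4$, so the local limit theorem gives $w_L(0)\sim\sqrt{2/(\pi L)}$. This proves (1.2).

## 3. Primes in short intervals

Let $Y$ be large and put $\mathcal L=\log Y$. Call an integer $n\in[Y,2Y]$ *regular* if
$$\Big|\sum_{q\in I,\ q\equiv b\bmod r}\log q-\frac{|I|}{\varphi(r)}\Big|\le\sqrt Y\mathcal L^{-200}$$
for all $r\le\mathcal L^{160}$, all $b$ coprime to $r$, and all intervals $I\subset J_n=[n-\sqrt Y\mathcal L,\ n+\sqrt Y\mathcal L]$.

An excess of primes in an interval is amplified exponentially in the cycle length, so we need a power saving in the number of irregular $n$. The proof uses the method of Halász and Turán [HT]. See [GT] for results of this kind with $r=1$.

**Lemma 7.** *There is $\delta_0>0$ such that all but $O(Y^{1-\delta_0})$ integers in $[Y,2Y]$ are regular.*

*Proof.* Put $T=Y^{2/3}$ and $V=T^{1/10}$. Let $\chi$ be a primitive character, possibly trivial, of conductor $r\le\mathcal L^{160}$. We first show that for some absolute $\eta_0>0$,
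$$N(1-\eta,T,\chi)\ll T^{11\eta/10}\mathcal L^{O(1)}\qquad(0\le\eta\le\eta_0).\tag{3.1}$$

Split into classes modulo $r$ and apply the Kusmin–Landau and van der Corput derivative tests. For some absolute $c\in(0,\frac12)$ they give
$$\sum_{M<n\le M'}\chi(n)n^{-it}\ll\mathcal L^{O(1)}\Big(M^{1-c}+\frac M{1+|t|}\Big)\tag{3.2}$$
whenever $V\le M<M'\le2M$ and $|t|\le2T$. Take $\eta_0=c/8$.

Let $\rho$ be a zero counted in (3.1), with $|\gamma|\ge2\pi$. The usual approximation to the Hurwitz zeta function gives
$$0=L(\rho,\chi)=\sum_{n\le rT}\chi(n)n^{-\rho}+O\big(rT^\eta/|\gamma|+rT^{-1/2}\big).$$
By (3.2) and partial summation,
$$\sum_{n\le V}\chi(n)n^{-\rho}\ll\mathcal L^{O(1)}\big(V^{\eta-c}+T^\eta/|\gamma|\big).$$
Multiply by the Möbius sum $\sum_{n\le V}\mu(n)\chi(n)n^{-\rho}\ll V^\eta\mathcal L$. The product has modulus at most $1/2$ unless $|\gamma|\le T^{11\eta/10}\mathcal L^{O(1)}$. The number of zeros of such small height is acceptable for (3.1).

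Every remaining zero satisfies
$$\Big|\sum_{V<n\le V^2}a_nn^{-\rho}\Big|\ge\frac12,$$
with coefficients $|a_n|\le\tau(n)$ independent of $\rho$. Choose a maximal set $\rho_1,\dots,\rho_J$ of these zeros with ordinates at least $1$ apart. There are then $O(J\mathcal L)$ remaining zeros in all. Sum the last inequality over the $\rho_j$, and apply Cauchy–Schwarz and (3.2):
$$\frac{J^2}4\le\sum_{n\le V^2}\frac{\tau(n)^2}n\sum_{j,k}\Big|\sum_{V<n\le V^2}n^{1-\rho_j-\bar\rho_k}\Big|\ll V^{4\eta}\mathcal L^{O(1)}(J+J^2V^{-c}).$$
Since $4\eta\le c/2$, we obtain $J\ll V^{4\eta}\mathcal L^{O(1)}$. This proves (3.1).

By the explicit formula, the error in the definition of regularity is at most
$$\max_\chi\int_{J_n}\Big|\sum_{|\gamma|\le T}u^{\rho-1}\Big|\,du+O(Y^{1/3}\mathcal L^2).$$
The Vinogradov–Korobov region and Siegel's theorem exclude zeros with $\beta>1-\mathcal L^{-3/4}$. By (3.1), the zeros with $\beta>1-\eta_0$ therefore contribute $O(\mathcal L^{O(1)}\exp(-\mathcal L^{1/4}/4))$ to the integrand, for every $u$.

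Let $Z_\chi(u)$ be the sum over the other zeros. Expanding the square and using (1.3) gives
$$\int_{Y/2}^{3Y}|Z_\chi(u)|^2du\ll Y\mathcal L^2\sum_{\beta\le1-\eta_0,\ |\gamma|\le T}Y^{2\beta-2}\ll Y^{1-\eta_0/3}\mathcal L^{O(1)}.$$
Hence $\sum_\chi\sum_n\int_{J_n}|Z_\chi|\ll Y^{3/2-\eta_0/6}\mathcal L^{O(1)}$. Markov's inequality proves the lemma with $\delta_0=\eta_0/7$. ∎

## 4. The expected number of cycles, uniformly in the length

Let $\nu_L(p)$ be the total weight of the cycles of $L$ distinct primes that pass through $p$.

**Proposition 8.** *Uniformly for $2\le L\le4\mathcal L/\log\mathcal L$,*
$$\sum_{Y<p\le2Y}\nu_L(p)=\big(1+O(\mathcal L^{-4})\big)\,LC_L\int_Y^{2Y}\frac{du}{2\sqrt u(\log u)^L}.$$

*Proof.* **Step 1: negligible terms.** The claimed main term is $Y^{1/2+o(1)}\mathcal L^{-L}$. By (2.3), a step with free endpoint has total weight $O((\log\mathcal L)^2/\mathcal L)$. By (2.2), a step with prescribed endpoint has weight at most $Y^{-1/2+o(1)}$. Also $(\log\mathcal L)^{O(L)}=Y^{o(1)}$.

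So the weight $P^L(p,p)$ of all closed walks of length $L$ from $p$ is at most $Y^{-1/2+o(1)}\mathcal L^{-L}$. By Lemma 7, irregular $p$ are negligible.

A closed walk with a repeated prime has two prescribed steps, once the positions of the repetition are chosen. For each $p$, these walks have total weight at most $Y^{-1+o(1)}\mathcal L^{-L}$. It therefore suffices to evaluate $P^L(p_0,p_0)$ for regular primes $p_0$.

**Step 2: one transition.** Fix a regular $p_0\in(Y,2Y]$, and put
$$R=\mathcal L^{40},\qquad s(p)=\frac{p-p_0}{2\sqrt{p_0}},\qquad \mathbf Ph(p)=\log p_0\sum_qP(p,q)h(q).$$
Call $p$ *near* if $|p-p_0|\le4L\sqrt Y$. Every prime reachable from $p_0$ in at most $L$ steps is near. Regard a prime $p>R$ as an element of $G$ by changing its $p$-component to $1$. This does not affect $S_R$.

Let $v$ be one of the $w_j$ or the constant $1$. Then $|v|\le1$, and $v$ has total variation at most $2$. We claim that for near $p$ and all $y\in G$,
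$$\mathbf P\big[v(s(\cdot))F_y^R\big](p)=(w*v)(s(p))\,\langle F_p,F_y\rangle+O(\mathcal L^{-6}).\tag{4.1}$$

By Lemma 5, replacing $S$ by $S_R$ in (2.2) costs $O(\mathcal L^{-8})$. The function $w$ is Hölder continuous with exponent $1/2$, and the relevant $p,q$ are $p_0(1+O(\mathcal LY^{-1/2}))$. So, with a further error $O(Y^{-1/5})$, the left side of (4.1) equals
$$\frac1{2\sqrt{p_0}}\sum_q(\log q)\,w(s(p)-s(q))\,v(s(q))\,F_p^R(q)F_y^R(q).$$

Expand the last two factors. The term indexed by $r,r'\le R$ is periodic in $q$ modulo $(rr')^2\le\mathcal L^{160}$. Regularity and partial summation evaluate the sum as
$$(w*v)(s(p))\langle F_p^R,F_y^R\rangle+O\big(\mathcal L^{160-200}(\log R)^4\big).$$
Now (2.4) proves (4.1).

Integrate (4.1) against $g(y)\,dy$, where $g\in L^2(G)$. Using (2.3), (2.4) and the symmetry of $D$, we get, for near $p$,
$$\mathbf P\big[v(s(\cdot))\,Kg\big](p)=(w*v)(s(p))\,K^2g(p)+O(\mathcal L^{-6}\|g\|).\tag{4.2}$$

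**Step 3: iteration.** Taking $v=1$ and $g=\psi/\lambda$ gives $\mathbf P\psi\le(1+O(\mathcal L^{-6}))\lambda\psi$ at near primes. Since $\mathbf P$ is positive and $\psi\asymp1$,
$$\mathbf P^j1(p_0)\ll\lambda^j\qquad(0\le j\le L).\tag{4.3}$$

Put $h_1(q)=2\sqrt{p_0}\,P(q,p_0)$, and for $j\ge2$ put
$$h_j(q)=w_j(s(q))\,K^{j-1}F_{p_0}(q).$$
By (2.2), the symmetry of $D$, and Lemma 5 at $p_0$,
$$\sum_q\big|h_1(q)-w(s(q))F^R_{p_0}(q)\big|\ll\sqrt Y\mathcal L^{-10}.$$
So (2.2) and (4.1) give $\mathbf Ph_1=h_2+O(\mathcal L^{-6})$ at near primes. For $j\ge2$, formula (4.2) with $g=K^{j-2}F_{p_0}$ gives $\mathbf Ph_j=h_{j+1}+O(\mathcal L^{-6}\lambda^j)$ at near primes. By (4.3),
$$\mathbf P^{L-1}h_1(p_0)-h_L(p_0)=\sum_{j=1}^{L-1}\mathbf P^{L-1-j}(\mathbf Ph_j-h_{j+1})(p_0)\ll\mathcal L^{-5}\lambda^L .$$
In other words,
$$P^L(p_0,p_0)=\frac{w_L(0)\langle F_{p_0},K^{L-2}F_{p_0}\rangle+O(\mathcal L^{-5}\lambda^L)}{2\sqrt{p_0}\,(\log p_0)^{L-1}}.\tag{4.4}$$

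**Step 4: summing over $p_0$.** By Lemma 7 we may sum the right side of (4.4) over all primes in $(Y,2Y]$. Replacing $F_{p_0}$ by $F_{p_0}^R$ changes the inner product by $O(\mathcal L^{-10}\lambda^L)$.

The result is a sum over $r,r'\le R$ of functions of $p_0\bmod(rr')^2$, each bounded by $\lambda^{L-2}\tau(r)\tau(r')/(rr')$. The denominator in (4.4) is monotone and varies by a bounded factor. So the Siegel–Walfisz theorem and (2.4) allow us to replace the inner product, with error $O(\mathcal L^{-5}\lambda^L)$, by
$$\int_G\langle F_x,K^{L-2}F_x\rangle\,dx=\operatorname{tr}K^L .$$
Since $w_L(0)\operatorname{tr}K^L\asymp L^{-1/2}\lambda^L$, the proposition follows. ∎

From now on $X$ is large, and
$$z=\log\log X,\qquad L_1=\lfloor2\log X/\log\log X\rfloor .$$
By (2.3),
$$\sum_qP(p,q)\le(\log p)^{-19/20}\qquad(p>z).\tag{4.5}$$
Let $\mu_L$ be the total weight of the cycles of length $L$ with least prime in $(z,X]$.

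**Proposition 9.** *Uniformly for $2\le L\le L_1$,*
$$\mu_L=\big(1+O(L/\log X)\big)M_L(X)+O\big(e^{-L}(\log X)^3\big).$$

*Proof.* Choose $X_0=X/2^k\in[\sqrt X,2\sqrt X)$. For $X_0\le u\le X$ we have
$$1\le(\log X/\log u)^L\le(X/u)^{2L/\log X}.$$
Summing Proposition 8 over dyadic intervals therefore gives
$$\frac1L\sum_{X_0<p\le X}\nu_L(p)=\big(1+O(L/\log X)\big)M_L(X).$$
The left side differs from $\mu_L$ by at most the weight of the cycles with least prime in $(z,X_0]\cup(X-3L\sqrt X,X]$.

Put $\alpha=19(L-1)/20$. By (4.5) and (2.2), the cycles with least prime $p$ have weight $O(p^{-1/2}(\log p)^{-\alpha}\log^2X)$. The logarithm of $u^{1/2}(\log u)^{-\alpha}$ is convex in $\log u$, so its maximum on $[z,X_0]$ is at an endpoint. Also $\sum_{p\le X}1/p\ll z$. The weight in question is thus
$$\ll z(\log X)^2\big(z^{1/2}(\log z)^{-\alpha}+X_0^{1/2}(\log X_0)^{-\alpha}\big).$$
The first term is $O(e^{-L}\log^3X)$. The second is at most $X^{1/4+1/10+o(1)}(\log X)^{-L}$, which is $O(X^{-1/10}M_L(X))$. ∎

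## 5. Proof of Theorem 1

We may assume $\varepsilon<1$. Choose $E$ uniformly from $\mathcal C(A,B)$.

Consider conditions $N_{p_i}=q_i$ at distinct primes $p_i\ge5$ with product $m\le\min(A,B)$. Counting residue classes modulo $m$ shows that they hold with probability
$$\big(1+O(m/\min(A,B))\big)\prod_iP(p_i,q_i).\tag{5.1}$$
For at most $L_1$ primes, all at most $2X$, the relative error is $O(1/X)$.

Let $W_L$ count the cycles of length $L$ of the map $p\mapsto N_p(a,b)$ with least prime in $(z,X]$. Let $\iota(E)$ count the primes $p>z$ with $p^4\mid a$. The equation of $E$ is minimal at all other primes $p>z$, and $\mathbb E\,\iota\ll z^{-3}$. Since cycles are disjoint,
$$0\le\pi_{E,L}(X)-W_L\le z+\iota(E).\tag{5.2}$$
Finally, (1.2) and the definition of $\kappa$ give, for all $L\ge2$,
$$M_L(X)\asymp\Big(\frac{\log X}L\Big)^{3/2}\Big(\frac{\log X}\lambda\Big)^{\kappa-L}.\tag{5.3}$$

**Lengths $L\le\kappa$.** By (5.3),
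$$\sum_{2\le L\le\kappa}\frac1{M_L(X)}\ll z^{-3/2}.$$
Also $\mu_L\sim M_L(X)$ uniformly in this range. Indeed, the last error in Proposition 9 is $o(1)$ for $L\ge\kappa/2$, while $M_L(X)\ge X^{1/4+o(1)}$ for $L\le\kappa/2$.

Two distinct cycles can occur together only if they are disjoint. Since $2\kappa\le L_1$, formula (5.1) gives
$$\mathbb EW_L=(1+O(1/X))\mu_L,\qquad\mathbb E\,W_L(W_L-1)\le(1+O(1/X))\mu_L^2 .$$
By Chebyshev's inequality, the probability that $|W_L-\mu_L|>\varepsilon\mu_L/2$ for some $2\le L\le\kappa$ is
$$\ll_\varepsilon\sum_{2\le L\le\kappa}\Big(\frac1{\mu_L}+\frac1X\Big)=o(1).$$
Now $z=o(M_L(X))$ uniformly, and $\iota(E)=0$ for almost all $E$. So (5.2) proves part 1.

**Lengths $L\ge\kappa+\varepsilon$.** We may assume $\iota(E)=0$. There are three kinds of cycle to exclude.

*(a) Least prime in $(z,X]$ and $L\le L_1$.* By (5.1), (5.3) and Proposition 9, the expected number of these cycles is
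$$\ll z^{3/2}(\log X)^{-\varepsilon}+e^{-\kappa}(\log X)^3=o(1).$$

*(b) Least prime $p\in(z,X]$ and $L>L_1$.* Such a cycle contains a path of $L_1$ steps from $p$ through distinct primes $\ge p$. By (4.5), (5.1) and the convexity argument used in Proposition 9, this has probability
$$\ll\sum_{z<p\le X}(\log p)^{-19L_1/20}\ll z\big(z(\log z)^{-19L_1/20}+X^{1-19/10+o(1)}\big)=o(1).$$

*(c) Least prime at most $z$.* Here we exclude all lengths $L\ge\kappa$. Deleting the primes $\le z$ cuts the cycle into at most $z$ paths. Each starts at a prime in $(z,2z]$, and one has at least $k=\lfloor\sqrt\kappa\rfloor$ steps. By (4.5) and (5.1), this has probability $O(z(\log z)^{-19k/20})=o(1)$.

This proves part 2.

**The Poisson law.** If $M_L(X)\to\mu$, then (5.3) forces $\kappa<L<\kappa+1$ eventually. Hence $\mu_L\to\mu$. By (c), $\pi_{E,L}(X)=W_L$ for almost all $E$.

Among the cycles counted by $\mu_L$, those through any one prime have total weight at most $e^{-L}$, by (4.5). So, for fixed $k$, the ordered $k$-tuples of pairwise disjoint cycles have total weight $\mu_L^k+O_{k,\mu}(Le^{-L})$.

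Since $(2X)^{kL}=o(\exp((\log X)^2))$, formula (5.1) applies to these tuples. Thus the $k$-th factorial moment of $W_L$ tends to $\mu^k$ for every $k$. This implies convergence to the Poisson law. ∎

## 6. Small boxes

Fouvry and Murty [FM] used additive characters and Weil's bound for averages over boxes. Later work [Ba, BCD, P1] used multiplicative characters. We expand additively and then apply multiplicative characters to the *squared moduli* of the Fourier coefficients. Splitting the modulus into two halves then gives square-root cancellation in those coefficients on average.

**Proposition 10.** *Fix $n\ge2$ and $\varepsilon>0$, and suppose $A,B\ge X^\varepsilon$ and $AB\ge X^{\theta_n+\varepsilon}$. There are $\delta=\delta(n,\varepsilon)>0$ and a set $\mathcal S$ of $O(X^{1/10})$ primes, containing all primes up to $X^{1/10}$, with the following property.*

*Let $m$ be a product of $n$ distinct primes $p\le2X$ outside $\mathcal S$, and let $q_p$ be odd primes. The proportion of $\mathcal C(A,B)$ on which $N_p=q_p$ for all $p\mid m$ is*
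$$\prod_{p\mid m}P(p,q_p)+O(m^{-1/2}X^{-\delta}).$$

*Proof.* Implied constants may depend on $n$ and $\varepsilon$. We may average over all $1\le|a|\le A$ and $1\le|b|\le B$. The singular pairs never satisfy the conditions, and including them changes the normalization by a factor $1+O(1/B)$.

**Step 1: Fourier coefficients.** Write $\mathrm e(x)=e^{2\pi ix}$. Let $\Omega_p=\{(a,b)\in\mathbb F_p^2:N_p(a,b)=q_p\}$ and
$$\widehat\Omega_p(h,k)=p^{-2}\sum_{(a,b)\in\Omega_p}\mathrm e\big(-(ha+kb)/p\big).$$
By (2.2), $\Omega_p$ is a union of $O(\sqrt p\log^2p)$ orbits of $(a,b)\mapsto(u^4a,u^6b)$, $u\in\mathbb F_p^\times$. If $(h,k)\not\equiv(0,0)$, Weil's bound shows that each orbit with $ab\ne0$ contributes $O(\sqrt p)$ to the sum. At most $2p$ points have $ab=0$. Hence $\widehat\Omega_p(h,k)\ll p^{-1}\log^2p$.

Let $m_p$ be the inverse of $m/p$ modulo $p$, and put
$$g_p(h,k)=\frac{\sqrt p}{C\log^2p}\,\big|\widehat\Omega_p(m_ph,m_pk)\big|.$$
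For a large absolute constant $C$, the preceding bound, (2.2) and Parseval's identity give
$$g_p(0,0)\le1,\qquad g_p\le p^{-1/2}\text{ elsewhere},\qquad\sum_{h,k\bmod p}g_p(h,k)^2\le p^{1/2}.\tag{6.1}$$
Also $g_p(u^4h,u^6k)=g_p(h,k)$. For $r\mid m$ put $g_r=\prod_{p\mid r}g_p$.

The proportion we want is
$$\sum_{|h|,|k|<m/2}\ \prod_{p\mid m}\widehat\Omega_p(m_ph,m_pk)\ \mathbb E_a\mathrm e(ha/m)\ \mathbb E_b\mathrm e(kb/m).\tag{6.2}$$
Put $\Delta=m^2/(AB)$. The terms with $hk\ne0$ contribute
$$\ll X^{o(1)}m^{-1/2}\sum_{0<|h|,|k|<m/2}g_m(h,k)\min\big(1,\Delta/|hk|\big).\tag{6.3}$$

**Step 2: a mean square.** Put $\xi(x)=x+\sqrt x$. We claim that for $r\mid m$, integers $d_1,d_2$ coprime to $r$, and $U,V>0$,
$$\sum_{\substack{1\le h\le U,\ 1\le k\le V\\(hk,r)=1}}g_r(d_1h,d_2k)^2\ll X^{o(1)}\xi(UVr^{-3/2}).\tag{6.4}$$

On $((\mathbb Z/r)^\times)^2$, expand the summand as $\sum\gamma(\chi,\chi')\chi(h)\chi'(k)$. By invariance, only pairs with $\chi^4\chi'^6=1$ occur, so each character occurs in $O(1)$ pairs. By (6.1), the summand has mean $O(r^{-3/2})$ and maximum at most $r^{-1}$. Therefore
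$$|\gamma|\ll r^{-3/2},\qquad\sum|\gamma|^2\ll r^{-5/2}.$$
The $O(1)$ pairs containing a principal character contribute $O(UVr^{-3/2})$. By Hölder's inequality and (1.4), the others contribute
$$\ll X^{o(1)}r^{-5/4}(rU^2)^{1/4}(rV^2)^{1/4}=X^{o(1)}(UVr^{-3/2})^{1/2}.$$
This proves (6.4).

**Step 3: splitting the modulus.** Write $m=m_1m_2m_3$, where $m_1$ and $m_2$ each have $\lfloor n/2\rfloor$ prime factors. Thus $m_3$ is $1$ or a prime. Put
$$\Phi(x)=m_3^{-1/2}\big(\xi(xm_1^{-3/2})\,\xi(xm_2^{-3/2})\big)^{1/2}.$$
We claim that
$$\sum_{0<|h|\le U,\ 0<|k|\le V}g_m(h,k)\ll X^{o(1)}\Phi(UV).\tag{6.5}$$

Sort the pairs by their signs and by $d_1=(h,m)$ and $d_2=(k,m)$. There are $O(1)$ cases. Put $d=\operatorname{lcm}(d_1,d_2)$, $d_0=(d_1,d_2)$ and $r_i=m_i/(m_i,d)$. By (6.1),
$$g_m\le(d/d_0)^{-1/2}r_3^{-1/2}g_{r_1}g_{r_2}.$$
By Cauchy–Schwarz and (6.4), this case contributes
$$\ll X^{o(1)}(d/d_0)^{-1/2}r_3^{-1/2}\prod_{i=1,2}\xi\Big(\frac{UV}{d_1d_2r_i^{3/2}}\Big)^{1/2}.$$
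For $c\ge1$ we have $\xi(x/c)\le c^{-1/2}\xi(x)$ and $\xi(cx)\le c\,\xi(x)$. Also $d_1d_2=dd_0$ and $\prod_{i=1}^3(m_i/r_i)=d$. So the contribution is $\ll X^{o(1)}d^{-1}d^{3/4}\Phi(UV)$, which proves (6.5).

The function $\Phi$ is increasing and $\Phi(x)/x$ is decreasing. A dyadic decomposition therefore bounds (6.3) by $X^{o(1)}m^{-1/2}\Phi(\Delta)$. Now
$$\Delta m_1^{-3/2}=\frac{m_1^{1/2}m_2^2m_3^2}{AB}\ll\frac{X^{5\lfloor n/2\rfloor/2}m_3^2}{AB},$$
and the same bound holds for $\Delta m_2^{-3/2}$. Hence
$$\Phi(\Delta)\ll\xi\Big(\frac{X^{5\lfloor n/2\rfloor/2}m_3^{3/2}}{AB}\Big)\ll\xi\Big(\frac{X^{\theta_n}}{AB}\Big)\ll X^{-\varepsilon/2}.$$
So the terms with $hk\ne0$ are acceptable.

**Step 4: the axes.** We first define $\mathcal S$. Put $Q=(2X)^n$, and fix $j$ with $X^{\varepsilon j}\ge Q^2$. For $U\in\{A,B\}$, call a primitive character of conductor in $(1,Q]$ *bad* if
$$\Big|\sum_{b\le U}\chi(b)\Big|>UX^{-1/(40j)}.$$
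There are no bad characters if $U\ge QX$. Otherwise the large sieve, applied to the $j$-th power of the sum, gives
$$\sum_{r\le Q}\ \sum_{\chi\bmod r\text{ primitive}}\Big|\sum_{b\le U}\chi(b)\Big|^{2j}\ll U^{2j}X^{o(1)}.$$
So there are at most $X^{1/20+o(1)}$ bad characters. Let $\mathcal S$ consist of the primes dividing their conductors, together with all primes up to $X^{1/10}$.

The terms of (6.2) with $h=0$ sum to $\mathbb E_b\prod_{p\mid m}\varrho_p(b)$, where
$$\varrho_p(b)=p^{-1}\#\{a:(a,b)\in\Omega_p\}\le1 .$$
On $\mathbb F_p^\times$, the function $\varrho_p$ is nonnegative, is invariant under multiplication by sixth powers, and has mean $P(p,q_p)+O(1/p)$. It is therefore a combination of the characters with $\chi^6=1$, with coefficients $O(p^{-1/2}\log^2p)$.

The integers $b$ with $(b,m)=d>1$ have proportion at most $1/d$. They contribute
$$\ll X^{o(1)}d^{-1}(m/d)^{-1/2}\le m^{-1/2}X^{-1/20+o(1)}.$$

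For $(b,m)=1$, expand the product in characters modulo $m$. The principal character contributes
$$\prod_{p\mid m} P(p,q_p)+O(m^{-1/2}X^{-1/20+o(1)}).$$
Each of the $O(1)$ other characters has coefficient at most $m^{-1/2}X^{o(1)}$. It is induced by a primitive character that is not bad, and it agrees with that character outside a proportion $O(X^{-1/10})$ of the $b$. Its contribution is therefore acceptable.

Thus the terms with $h=0$ sum to $\prod P(p,q_p)+O(m^{-1/2}X^{-\delta})$. The same holds for $k=0$, with fourth powers in place of sixth powers. The term $h=k=0$ has been counted twice, and it equals $\prod P(p,q_p)$. Subtracting it completes the proof. ∎

**Proof of Theorem 2.** Take $\mathcal S$ from Proposition 10 with $n=L$. For part 2, enlarge it by the set for $n=2L$, noting that $\theta_{2L}=5L/2$.

Let $W$ count the cycles counted by $W_L$ that avoid $\mathcal S$. Let $\mu'$ be the part of $\mu_L$ coming from cycles that avoid $\mathcal S$. The cycles of one curve are disjoint, and the cycles through one prime have total weight at most $1$. Hence
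$$\pi_{E,L}(X)=W+O(X^{1/10}+\iota(E)),\qquad\mu'=\mu_L+O(X^{1/10}).$$
Here $\mathbb E\,\iota\ll z^{-3}$ as before. By Proposition 9, $\mu'=(1+O(1/\log X))M_L(X)$.

Hasse's bound allows $O_L(p^{(L-1)/2})$ cycles with least prime $p$, and for each of them $m^{-1/2}\le p^{-L/2}$. So the sum of $m^{-1/2}$ over all possible cycles is $O(\sqrt X)$. Proposition 10 gives
$$\mathbb EW=\mu'+O(X^{1/2-\delta}),$$
which proves part 1.

For part 2, apply Proposition 10 to pairs of disjoint cycles. This gives $\mathbb E\,W(W-1)\le\mu'^2+O(X^{1-\delta})$. Therefore
$$\mathbb E(W-\mu')^2\ll\sqrt X+X^{1-\delta}=o(\mu'^2),$$
and Chebyshev's inequality completes the proof. ∎
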